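\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Om}{\Omega}
\newcommand{\pip}{\varphi}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Complete indefinite metrics on open manifolds]{Existence of geodesically complete metrics of arbitrary signature on open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every manifold carries a complete Riemannian metric. In this note we prove the corresponding statement for
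indefinite metrics on open manifolds: every homotopy class of metrics of any signature contains a geodesically
complete metric, which can be taken to be real analytic. We obtain a complete metric by compressing the manifold
into itself and applying a conformal weight. The construction works in families and relative to suitable compact
sets. As a consequence, the complete metrics that imprison no null geodesic have the weak homotopy type of the
space of all metrics.
\end{abstract}

\maketitle

\section{Introduction}

The theorem of Nomizu and Ozeki~\cite{NO} makes any Riemannian metric complete by multiplying it by a function
that grows fast enough at infinity. Completeness therefore places no restriction on the underlying manifold.
Conformal changes can even be made to produce bounded geometry~\cite{MN}, and a compact Riemannian manifold with
boundary can always be extended to a complete one~\cite{PV}. For indefinite metrics there is no distance function,
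and completeness means that every geodesic is defined on all of $\R$. This can fail inside a compact set, where
growth at infinity is of no help. We refer to~\cite{BEE,CS} for accounts of the subject.

A manifold $M$ admits a metric of signature $(p,q)$ exactly when $TM$ is the sum of two subbundles of ranks $p$
and $q$. The basic existence problem asks whether such a manifold also admits a \emph{complete} metric of that
signature, and if so, in which homotopy classes. The closest earlier results known to us are Lorentzian.
Seifert~\cite{Sei}, Clarke~\cite{Cl} and Beem~\cite{Be} showed, under causality assumptions, that a conformal change
makes all timelike and null geodesics complete. These theorems do not control spacelike geodesics, and their
hypotheses have no counterpart when $p,q\ge2$. Restrictions do occur on closed manifolds. By the work of Carri\`ere
and Rozoy~\cite{CR} (see also~\cite[Theorem~3.26]{CS}), the null foliations of a complete Lorentzian $2$-torus are
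topologically linear, which excludes most homotopy classes.

The purpose of this note is to solve the existence problem for all \emph{open} manifolds, that is, connected
non-compact manifolds without boundary, in every dimension $n\ge 2$ and every signature. We say that a metric
\emph{imprisons a null geodesic} in a compact set $K$ if $K$ contains a null geodesic that has infinite length in
both directions with respect to an auxiliary Riemannian metric. The following is our main theorem. Its case
$K=\emptyset$ involves no hypothesis on $g$.

\begin{theorem}\label{thm:main}
Let $g$ be a smooth metric of signature $(p,q)$ on an open manifold $M$. Let $K\subset M$ be a compact set in which
$g$ imprisons no null geodesic, and suppose that no component of $M\setminus K$ is relatively compact. Then there
are an embedding $\pip:M\to M$, isotopic to the identity, and a smooth function $\Om\ge1$ such that
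$\Om\,\pip^*g$ is geodesically complete. This metric is homotopic to $g$ through metrics that agree with $g$ near $K$.
\end{theorem}

In particular, an open manifold has a complete metric of signature $(p,q)$ if and only if its tangent bundle splits
accordingly, and every open manifold has a complete Lorentzian metric. The new metric is locally conformal to $g$,
so it inherits every local conformal property of $g$. For instance, an open parallelizable $n$-manifold immerses in
$\R^n$ by~\cite{Hi}, and hence carries complete conformally flat metrics of all signatures. This applies to every
exotic $\R^4$.

Let $\cM$ be the space of smooth metrics of signature $(p,q)$ on $M$, with the topology of locally uniform
convergence of all derivatives. Let $\cC\subset\cM$ consist of the complete metrics that imprison no null geodesic
in any compact set.

\begin{theorem}\label{thm:family}
Let $M$ be an open manifold.
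\begin{enumerate}
\item The inclusion $\cC\to\cM$ is a weak homotopy equivalence.
\item Each path component of $\cM$ contains a non-empty set of complete metrics that is open in the fine
(Whitney) $C^2$ topology. Hence it contains a complete metric that is real analytic, for any compatible analytic
structure on $M$.
\end{enumerate}
\end{theorem}

The proof has two parts. The first is Gromov's method for open manifolds~\cite{Gr}, in the form given by Eliashberg
and Mishachev~\cite{EM}. We use it to compress $M$ into a region too thin to contain a long curve of bounded
curvature. The second is a weight that increases rapidly from one shell of an exhaustion to the next, as
in~\cite{NO,Cl,Be}. Such a weight accelerates the non-null geodesics, and the point is that their momentum grows at
most like the square root of the weight.

We do not settle the existence problem for closed manifolds, where null geodesics are always imprisoned. For these
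we prove only a stable statement, Proposition~\ref{prop:closed}: every homotopy class contains a complete metric
after multiplication by a torus.

We close this section with an example that shows both steps. On $M=\R\times(\R/\mathbb{Z})$ consider Misner's metric
$g=2\,dx\,d\theta+x\,d\theta^2$. The circle $\{x=0\}$ is an incomplete closed null geodesic. It stays incomplete
under every conformal change, so a weight alone does not suffice, and the hypothesis on $K$ in
Theorem~\ref{thm:main} cannot be omitted. Now compress $M$ onto $\{x>0\}$. There
\[
x^{-1}g=\bigl(d(\theta+\log x)\bigr)^2-(d\log x)^2,
\]
which is a complete flat cylinder.

\section{Preliminaries}

\noindent{\bf Standing assumptions:} \emph{$M$ is a connected manifold without boundary, of dimension $n\ge2$, and
$h$ is a fixed complete Riemannian metric on $M$. Norms, lengths, distances and the connection $\nabla$ refer to $h$.
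All other metrics on $M$ have signature $(p,q)$, and are smooth unless they are said to be $C^1$.}

\medskip

For a $C^1$ metric $g$ we set $G_g(x,\xi)=\frac12g_x^{-1}(\xi,\xi)$ on $T^*M$. We write $X_F$ for the Hamiltonian
vector field of a function $F$. The geodesics of $g$ are the projections of the integral curves of $X_{G_g}$. They
are $C^2$ curves and satisfy $\nabla_{\dot\gamma}\dot\gamma=-A_g(\dot\gamma,\dot\gamma)$, where $A_g=\nabla^g-\nabla$.
The acceleration of a unit speed reparametrization $\sigma$ is the part of $-A_g(\sigma',\sigma')$ orthogonal to
$\sigma'$, and so
\begin{equation}\label{eq:curvature}
|\nabla_{\sigma'}\sigma'|\le |A_g|.
\end{equation}

If $\Om>0$, then $G_{\Om g}=G_g/\Om$. On the level set $\{G_{\Om g}=E\}$ we have
$d(G_g/\Om)=\Om^{-1}d(G_g-E\Om)$, and therefore
\begin{equation}\label{eq:potential}
X_{G_{\Om g}}=\Om^{-1}X_{G_g-E\Om}\qquad\text{on }\{G_g-E\Om=0\}.
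\end{equation}
Up to parametrization, the geodesics of $\Om g$ are thus motions in the potential $-E\Om$. The case $E=0$ shows that
unparametrized null geodesics are conformally invariant.

Write non-zero covectors as $\xi=r\eta$, with $r=|\xi|$ and $\eta$ in the unit cosphere bundle $S^*M$. By
homogeneity,
\begin{equation}\label{eq:polar}
X_{G_g}=r\,(Y_g+\lambda_g\,r\partial_r),
\end{equation}
where the vector field $Y_g$ and the function $\lambda_g$ on $S^*M$ depend continuously on the $1$-jet of $g$. In the
time $s$ given by $ds=r\,dt$, a non-constant geodesic becomes an integral curve of $Y_g$. Conversely, each integral
curve of $Y_g$ arises in this way, as one sees by solving $(\log r)'=\lambda_g$. The projection of $Y_g$ to $M$ is
$g^{-1}\eta$, whose length is bounded above and away from zero over compact sets. Hence $g$ imprisons a null geodesic
in $K$ if and only if $Y_g$ has an integral curve, defined on all of $\R$, that lies over $K$ and on which $G_g=0$.

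\begin{definition}
A $C^1$ metric is \emph{non-imprisoning} if it imprisons no null geodesic in any compact set. A \emph{compact
family} is a non-empty set of $C^1$ metrics that is compact for locally uniform convergence of $1$-jets.
\end{definition}

Being non-imprisoning does not depend on $h$. It is preserved by conformal changes and by pull-back under
embeddings $M\to M$.

\begin{lemma}\label{lem:limit}
Let $\cG$ be a compact family and $K$ a non-empty compact set. Suppose that $g_i\in\cG$, that $s_i\to\infty$, and that
$\eta_i:[-s_i,s_i]\to S^*M$ are $C^1$ curves with projections $x_i$ such that
\[
\operatorname{dist}(x_i,K),\qquad |\eta_i'-Y_{g_i}(\eta_i)|,\qquad G_{g_i}(\eta_i)
\]
tend to zero uniformly. Then some $g\in\cG$ imprisons a null geodesic in $K$.
\end{lemma}

\begin{proof}
After passing to a subsequence, $g_i\to g\in\cG$, so that $Y_{g_i}\to Y_g$ locally uniformly. The curves $\eta_i$ lie
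in a fixed compact set and have bounded speed. By the Arzel\`a--Ascoli theorem, a subsequence converges locally
uniformly to a curve $\eta:\R\to S^*M$ over $K$ with $G_g(\eta)=0$. Passing to the limit in the integrated equation
in local coordinates, we see that $\eta$ is an integral curve of $Y_g$.
\end{proof}

Let $N_\delta(K)$ denote the closed $\delta$-neighborhood of $K$, with $N_\delta(\emptyset)=\emptyset$. By
Lemma~\ref{lem:limit}, if no member of $\cG$ imprisons a null geodesic in $K$, then the same is true of $N_\delta(K)$
for all small $\delta$.

The next lemma bounds the momentum gained from a potential. The bound does not depend on how long the motion lasts
or on how often it is reflected.

\begin{lemma}\label{lem:momentum}
Let $\cG$ be a compact family, no member of which imprisons a null geodesic in the compact set $K$. There is a
constant $C\ge1$ with the following property. Let $g\in\cG$ and $\Lambda>0$, and let $V$ be a smooth function on $M$
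with $|V|\le\Lambda^2$ and $|dV|\le\Lambda^2$ on $K$. Let $(x,\xi):[0,T]\to T^*M$ be an integral curve of $X_{G_g+V}$
that lies over $K$ and on which $G_g+V=0$. If $|\xi(0)|\le\Lambda$, then $|\xi(t)|\le C\Lambda$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
The curve $t\mapsto(x(t/\Lambda),\xi(t/\Lambda)/\Lambda)$ is an integral curve for the potential $V/\Lambda^2$, so we
may assume that $\Lambda=1$. Suppose that the lemma fails. Then for each $i\ge2$ there are $g_i$, $V_i$ and a curve
as in the statement along which $r=|\xi|$ starts at most $1$ and reaches $i^2$. Choose a subinterval on which $r$
passes from $i$ to $i^2$ and satisfies $r\ge i$ throughout.

The field $X_{V_i}$ is the vertical field $-dV_i$, of length at most $1$. In the time $ds=r\,dt$,
equation~\eqref{eq:polar} therefore gives, on this subinterval,
\[
|\eta'-Y_{g_i}(\eta)|\le i^{-2},\qquad |(\log r)'|\le|\lambda_{g_i}|+i^{-2}\le C_0,
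\]
with $C_0$ depending only on $\cG$ and $K$. The subinterval thus has $s$-length at least $(\log i)/C_0$. Moreover,
$|G_{g_i}(\eta)|=|V_i|/r^2\le i^{-2}$ there. After we center these intervals at $0$, Lemma~\ref{lem:limit} produces a
null geodesic imprisoned in $K$, which is a contradiction.
\end{proof}

We now describe the weights. Let $\rho:M\to[0,\infty)$ be smooth and proper. Fix a smooth non-decreasing function
$\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. For a sequence $B=(B_j)$ with
$1=B_0\le B_1\le\cdots$ we set
\[
\Om_B:=1+\sum_{j=1}^\infty(B_j-B_{j-1})\,\chi(\rho-2j+1).
\]
The sum is locally finite, and $\Om_B=B_j$ on the shell $\{2j\le\rho\le2j+1\}$. On the compact set
$K_j:=\{\rho\le2j+1\}$ we have
\begin{equation}\label{eq:weight}
1\le\Om_B\le B_j,\qquad |d\Om_B|\le c_jB_j,
\end{equation}
where $c_j\ge1$ does not depend on $B$.

\begin{lemma}\label{lem:weight}
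Let $\cG$ be a compact family of non-imprisoning metrics. There is a sequence $1=b_0\le b_1\le\cdots$ such that
$\Om_Bg$ is complete whenever $g\in\cG$ is smooth and $B_j\ge b_j$ for all sufficiently large $j$.
\end{lemma}

\begin{proof}
Let $C_j$ be the constant of Lemma~\ref{lem:momentum} for $K_j$, and let $m_j$ be an upper bound for $|g^{-1}d\rho|$
on $K_j$ that is valid for all $g\in\cG$. Choose the sequence so that
\[
b_j\ge\max\{j,\ c_jC_j^2m_j^2\}\qquad\text{for }j\ge1.
\]
Suppose that $(x,\xi):[0,T)\to T^*M$ is an integral curve of $X_{G_{\Om_Bg}}$ with $T<\infty$ that cannot be extended
to $T$. By an affine change of parameter we may assume that its energy $E=G_g/\Om_B$ satisfies $|E|\le1$.
By~\eqref{eq:potential}, it is a reparametrized integral curve of $X_{G_g+V}$, with $V=-E\Om_B$ and $G_g+V=0$.

Put $\Lambda_j=(c_jB_j)^{1/2}$. For all large $j$ we have $B_j\ge b_j$, $\rho(x(0))<2j$ and $|\xi(0)|\le\Lambda_j$.
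By~\eqref{eq:weight} and Lemma~\ref{lem:momentum},
\[
|\xi(t)|\le C_j\Lambda_j\qquad\text{as long as }x([0,t])\subset K_j.
\]
The curve $(x,\xi)$ does not stay in a compact subset of $T^*M$. Hence there is a first time $t_j$ at which
$\rho(x)=2j+1$. Let $t_j'$ be the last time before $t_j$ at which $\rho(x)=2j$. On $[t_j',t_j]$ we have $\Om_B=B_j$,
so that $\dot x=B_j^{-1}g^{-1}\xi$ and
\[
\Bigl|\frac{d}{dt}\rho(x(t))\Bigr|\le\frac{m_jC_j\Lambda_j}{B_j}=m_jC_j\Bigl(\frac{c_j}{B_j}\Bigr)^{1/2}\le1.
\]
Thus $t_j-t_j'\ge1$ for all large $j$. These intervals are disjoint, which contradicts $T<\infty$. Reversing the
parameter gives completeness in the other direction.
\end{proof}

\section{Compression of $M$ and completeness of $\Om\,\pip^*g$}

In this section we prove Theorems~\ref{thm:main} and~\ref{thm:family}. We use the holonomic approximation
theorem~\cite[Theorem~3.1.1]{EM} for $2$-jets of functions, in the following form. Let $P$ be the $(n-1)$-skeleton of
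a smooth triangulation of $M$, let $F$ be a section of $J^2(M,\R)$, and let $\varepsilon,\varepsilon'$ be positive
continuous functions on $M$. Then there are a diffeomorphism $H$ of $M$ that is $\varepsilon'$-close to the identity
in the $C^0$ sense, an open neighborhood $W$ of $H(P)$, and a smooth function $f$ on $W$ whose $2$-jet is
$\varepsilon$-close to $F$ on $W$. We identify the $2$-jet of $f$ with $(f,df,\nabla df)$.

\begin{lemma}\label{lem:thin}
Let $a:M\to[1,\infty)$ be continuous and $0<\delta\le1$. There are a smooth triangulation of $M$, with simplices of
diameter at most $\delta$, and an open neighborhood $W$ of its $(n-1)$-skeleton, such that every unit speed $C^2$
curve $\sigma$ in $W$ with $|\nabla_{\sigma'}\sigma'|\le a(\sigma)$ has length at most $\delta$.
\end{lemma}

\begin{proof}
Start with a triangulation whose simplices have diameter at most $\delta/3$. Apply holonomic approximation with
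$F=(0,0,h)$, $\varepsilon=\delta/(4a)$ and $\varepsilon'=\delta/3$, and take the image of the triangulation under $H$.
On $W$ we have $|df|\le\varepsilon$ and $|\nabla df-h|\le\varepsilon$. For $\sigma$ as in the statement,
\[
(f\circ\sigma)''=\nabla df(\sigma',\sigma')+df(\nabla_{\sigma'}\sigma')\ge1-\varepsilon-\varepsilon a\ge\tfrac12,
\]
while $|(f\circ\sigma)'|\le\delta/4$. Hence the parameter interval of $\sigma$ has length at most $\delta$.
\end{proof}

The next lemma is a relative form of the standard compression of an open manifold toward a skeleton,
see~\cite[4.3.1]{EM}. We include a proof.

\begin{lemma}\label{lem:push}
Let $M$ be open, and let $K$ be a compact set such that no component of $M\setminus K$ is relatively compact. Let
$\{\Delta_i\}$ be a locally finite family of pairwise disjoint, smoothly embedded closed $n$-balls in $M\setminus K$.
Then there is a smooth isotopy of embeddings $\pip_s:M\to M$, $0\le s\le1$, which is the identity for $s=0$ and on a
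fixed neighborhood of $K$, such that $\pip_1(M)$ meets no $\Delta_i$.
\end{lemma}

\begin{proof}
The union of a compact set with the relatively compact components of its complement is compact. So we can exhaust
$M$ by compact sets $K=L_0\subset L_1\subset\cdots$, each in the interior of the next, such that no component of
$M\setminus L_j$ is relatively compact. Let $S_0$ be the set of centers of the balls.

Suppose that $S_j$ is a closed discrete set disjoint from $L_j$. Only finitely many of its points lie in $L_{j+1}$.
Since $n\ge2$, we can move these one at a time out of $L_{j+1}$, along arcs in $M\setminus L_j$ that avoid all the
other points. This gives an isotopy of diffeomorphisms $\theta_{j,s}$, starting at the identity and compactly
supported in $M\setminus L_j$, such that $S_{j+1}:=\theta_{j,1}(S_j)$ is disjoint from $L_{j+1}$.

Let $\psi_0$ be the identity and $\psi_{j+1}=\psi_j\circ\theta_{j,1}^{-1}$. Then $\psi_j(S_j)=S_0$, and
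$\psi_{j+1}=\psi_j$ on $L_j$. The maps $\psi_j$ therefore converge to an embedding $\psi:M\to M$, and
$\psi(L_j)=\psi_j(L_j)$ misses $S_0$ for every $j$. Run the isotopy $\psi_j\circ\theta_{j,s}^{-1}$ during the time
interval $[1-2^{-j},1-2^{-j-1}]$, keeping it stationary near the end points. The result is an isotopy from the
identity to $\psi$. It is smooth up to time $1$, because it is stationary on $L_j$ after time $1-2^{-j}$. It is also
the identity near $K$.

Finally, enlarge the balls slightly, keeping them locally finite, disjoint from each other and disjoint from $K$.
Push each enlarged ball, with its center removed, radially outward into the complement of $\Delta_i$, without moving
points near its boundary. This is an isotopy of embeddings of $M\setminus S_0$ into itself. Composing it with $\psi$
continues the previous isotopy to the required $\pip_1$.
\end{proof}

\begin{lemma}\label{lem:compress}
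Let $M$ and $K$ be as in Lemma~\ref{lem:push}. Let $\cG$ be a compact family, no member of which imprisons a null
geodesic in $K$, and put $a=1+\max_{g\in\cG}|A_g|$. Then there is an isotopy $\pip_s$, which is the identity for
$s=0$ and near $K$, such that $\pip_1^*g$ is non-imprisoning for every $g\in\cG$.

If $K=\emptyset$, then moreover every $C^1$ metric $g'$ on $\pip_1(M)$ with $|A_{g'}|\le a$ is non-imprisoning.
\end{lemma}

\begin{proof}
By the observation following Lemma~\ref{lem:limit}, we can choose $0<\delta\le1$ so that no member of $\cG$ imprisons
a null geodesic in $N_{3\delta}(K)$. The function $a$ is continuous. Take the triangulation and the set $W$ given by
Lemma~\ref{lem:thin}.

For each $n$-simplex $\tau$ disjoint from $K$, the set $\tau\setminus W$ is a compact subset of the interior of
$\tau$. So it lies in a smooth closed ball $\Delta_\tau$ inside that interior. Apply Lemma~\ref{lem:push} to these
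balls. The simplices that meet $K$ lie in $N_\delta(K)$, and hence
\[
\pip_1(M)\subset W\cup N_\delta(K).
\]

Suppose that $\pip_1(M)$ contains a null geodesic of some $g\in\cG$ that has infinite length in both directions.
By~\eqref{eq:curvature} and Lemma~\ref{lem:thin}, each of its subarcs of length $2\delta$ leaves $W$, and so meets
$N_\delta(K)$. The whole geodesic then lies in $N_{3\delta}(K)$, contrary to the choice of $\delta$.

If $K=\emptyset$, then $\pip_1(M)\subset W$. By~\eqref{eq:curvature}, all geodesics of a metric $g'$ as in the
statement then have length at most $\delta$.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:compress} with $\cG=\{g\}$, and set $\pip=\pip_1$. Choose a smooth proper function $\rho\ge0$ that
vanishes on $K$. Lemma~\ref{lem:weight}, applied to $\{\pip^*g\}$, gives a sequence $b$ for which $\Om_b\,\pip^*g$ is
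complete. The weight $\Om_b$ equals $1$ on the neighborhood $\{\rho<1\}$ of $K$. The metrics
\[
(1-s+s\Om_b)\,\pip_s^*g,\qquad 0\le s\le1,
\]
form the required homotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
(1) Let $Z$ be a closed disc of dimension $k\ge0$, with $\partial Z=\emptyset$ when $k=0$. Let $z\mapsto g_z$ be a
continuous map $(Z,\partial Z)\to(\cM,\cC)$. It suffices to deform it, through maps of pairs, to a map with values
in $\cC$.

Apply Lemma~\ref{lem:compress} to the compact family $\{g_z\}$ with $K=\emptyset$, and put
\[
Z'=(\partial Z\times[0,1])\cup(Z\times\{1\}).
\]
For $(z,s)\in Z'$ the metric $\pip_s^*g_z$ is non-imprisoning. When $s=1$ this is the conclusion of
Lemma~\ref{lem:compress}, and when $z\in\partial Z$ it holds because $g_z$ is non-imprisoning. These metrics form a
compact family. Let $b$ be the sequence that Lemma~\ref{lem:weight} provides for it, and set
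\[
B_j(s)=1+(b_j-1)\min\{1,js\},\qquad g_{z,s}=\Om_{B(s)}\,\pip_s^*g_z.
\]
Each sequence $B(s)$ is non-decreasing and begins with $1$. On a compact set, $\Om_{B(s)}$ involves only finitely
many of the continuous functions $B_j(s)$. Hence $(z,s)\mapsto g_{z,s}$ is continuous, and $g_{z,0}=g_z$.

Let $(z,s)\in Z'$. If $s=0$, then $z\in\partial Z$, and $g_{z,0}\in\cC$ by assumption. If $s>0$, then $B_j(s)=b_j$ for
$j\ge1/s$, and so $g_{z,s}$ is complete by Lemma~\ref{lem:weight}. It is also non-imprisoning, by conformal
invariance. Thus $g_{z,s}\in\cC$ on all of $Z'$, as required.

(2) Given $g\in\cM$, apply Lemma~\ref{lem:compress} with $\cG=\{g\}$ and $K=\emptyset$, and put $D=\pip_1(M)$. For a
positive continuous function $\varepsilon$ on $D$, let $\cU$ be the set of smooth symmetric $2$-tensors $g'$ on $D$
with
\[
|g'-g|+|\nabla(g'-g)|+|\nabla^2(g'-g)|<\varepsilon .
\]
This set is convex and open in the fine $C^2$ topology. By the Arzel\`a--Ascoli theorem, its closure
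$\overline{\cU}$ under locally uniform convergence of $1$-jets is compact. We choose $\varepsilon$ so small that each
$g'\in\overline{\cU}$ is a $C^1$ metric of signature $(p,q)$ with $|A_{g'}|\le1+|A_g|$.

By Lemma~\ref{lem:compress}, $\pip_1^*\overline{\cU}$ is a compact family of non-imprisoning metrics on $M$.
Lemma~\ref{lem:weight} gives a single weight $\Om$ such that every metric in $\Om\,\pip_1^*\cU$ is complete. This set
is open in the fine $C^2$ topology, it is convex, and it contains the metric $\Om\,\pip_1^*g$, which is homotopic to
$g$. The last assertion follows because real analytic sections of an analytic vector bundle are dense in the fine
topology, by Whitney's approximation theorem and Grauert's embedding theorem~\cite{Gra}.
\end{proof}

We end with the stable statement for closed manifolds. Let $e$ be the standard flat Riemannian metric on $\T^k$.

\begin{proposition}\label{prop:closed}
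Let $g$ be a metric of signature $(p,q)$ on a closed $n$-manifold $M$, and let $k\ge n+q$. Then the metric
$g\oplus e$ on $M\times\T^k$ is homotopic to a complete one.
\end{proposition}

\begin{proof}
Write $TM=E_+\oplus E_-$, an orthogonal sum on whose summands $g$ is positive and negative definite respectively. Take
$h$ to be the Riemannian metric obtained by changing the sign of $g$ on $E_-$. Since $k\ge n+q$, there is an
injective bundle map $\iota:E_-\to M\times\R^k$. For $0\le s\le1$ the vectors $((1-s)v,\,s\,\iota v)$, $v\in E_-$, form a
subbundle $E_s$ of rank $q$ in $TM\oplus\R^k$. Let $g_s$ be the $\T^k$-invariant metric obtained from $h\oplus e$ by
changing its sign on $E_s$ and leaving it unchanged on the orthogonal complement.

Then $g_0=g\oplus e$ and $g_1=h\oplus Q_x$, where $Q_x$ is a non-degenerate form on $\R^k$ depending on $x\in M$. The
Hamiltonian of $g_1$ is $\frac12|\xi|^2+\frac12Q_x^{-1}(\kappa,\kappa)$, and the momentum $\kappa$ along $\T^k$ is
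conserved. The second term is therefore bounded along each geodesic, and hence so is $|\xi|$. Every integral curve
stays in a compact set, and so $g_1$ is complete.
\end{proof}

\end{document}
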